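# The Plancherel support beyond well-tempered symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=G/H$ be a real reductive symmetric space. Afgoustidis, Hochs, Nishikawa and Song have described the shape of the support of its Plancherel measure when $X$ is well-tempered. We treat arbitrary $X$. We determine the Fell topology of the support in terms of induction between Levi subgroups, and show that each component of its Hausdorff quotient arises by gluing finitely many vector spaces along facets.

For linear $G$, outside four exceptional types, each component is a finite union of copies of one Weyl chamber. With one more family excluded, each component determines an elliptic coadjoint orbit. An example shows that, in general, the components are not indexed by conjugacy classes of character data.

## 1. Introduction

### 1.1. The support of the Plancherel measure

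Let $G$ be a group in Harish-Chandra's class, $\sigma$ an involution of $G$, and $H$ an open subgroup of $G^\sigma$. Fix a Cartan involution $\theta$ commuting with $\sigma$, put $K=G^\theta$, and write $\mathfrak g=\mathfrak h\oplus\mathfrak q=\mathfrak k\oplus\mathfrak p$. Let $S_X\subset\widehat G$ be the support of $L^2(X)$, and let $S_X^{\rm Haus}$ be its universal Hausdorff quotient for the Fell topology.

A $\theta$-stable Cartan subspace $\mathfrak b=\mathfrak t_{\mathfrak q}\oplus\mathfrak a_{\mathfrak q}$ of $\mathfrak q$ determines a Levi subgroup $MA=Z_G(\mathfrak a_{\mathfrak q})$. A *discrete datum* is a pair $D=(\mathfrak b,\xi)$, with $\xi$ in the discrete series of $M/(M\cap H)$. The Plancherel theorem [De, BS] decomposes $L^2(X)$ by means of the representations
$$\pi_{D,\nu}=\operatorname{Ind}_{MAN}^G(\xi\otimes e^\nu\otimes1),\qquad \nu\in V_D:=i\mathfrak a_{\mathfrak q}^* .$$

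Afgoustidis, Hochs, Nishikawa and Song [AHNS] call $X$ *well-tempered* if $\mathfrak l=Z_{\mathfrak g}(\mathfrak b)$ is abelian. Their main theorem assumes this, and that $G$ is linear with abelian Cartan subgroups. It says that each component of $S_X^{\rm Haus}$ is a finite union of *branches*, the images of the spaces $V_D$. It also indexes the components by $K$-conjugacy classes of character data. The proof takes place inside the tempered dual of $G$, so it does not reach non-tempered spaces.

### 1.2. The shape of the support for arbitrary $X$

Let *linkage* be the equivalence relation on discrete data generated by the condition that $\pi_{D,0}$ and $\pi_{D',0}$ have a common irreducible constituent. Cartan subspaces are taken from a fixed finite set of representatives (§2.1).

**Theorem A** (Theorems 2.2.2 and 2.3.1). *Let $X$ be any reductive symmetric space.*

1. *The space $S_X$ is partitioned into copies of relatively open faces of a Weyl chamber. They are labelled by representations of Levi subgroups with real infinitesimal character, and closures are determined by parabolic induction between the labels.*
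2. *Every linkage class $c$ is finite, and*
$$S_X^{\rm Haus}\cong\bigsqcup_c\Sigma(c).$$
*Here $\Sigma(c)$ is obtained from the spaces $V_D$, $D\in c$, by gluing closed facets through Weyl group elements. It is locally compact and contractible.*

### 1.3. Chambers and coadjoint orbits

Each discrete datum has a *parameter* $\lambda\in i\mathfrak t_{\mathfrak q}^*$, recalled in §3.1. Let $W_\lambda$ be the Weyl group of the roots of $\mathfrak a_{\mathfrak q}$ in the centralizer $\mathfrak g^\lambda$. Let $\rho_L$ be a half-sum of positive roots of $\mathfrak l_{\mathbb C}$.

We call $\lambda$ *deep* if every root $\alpha$ of $\mathfrak g_{\mathbb C}$ satisfies
$$\langle\lambda,\alpha\rangle=0\qquad\text{or}\qquad|\langle\lambda,\alpha\rangle|>2|\alpha||\rho_L|.$$
For a well-tempered space $\rho_L=0$, so all parameters are deep.

An *exceptional factor* of $X$ is a factor of $(\mathfrak g_{\mathbb C},\mathfrak h_{\mathbb C})$ of type EIII, EIV, EVII or EIX. A *quaternionic factor* is a factor $(\mathfrak{sp}(a+c,b+d),\mathfrak{sp}(a,b)\oplus\mathfrak{sp}(c,d))$ of $(\mathfrak g,\mathfrak h)$ with $0<a+b<c+d$.

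**Theorem B.** *Suppose $G$ is linear. Let $c$ be a linkage class, and let $\lambda$ be the parameter of some $D\in c$.*

1. *Suppose that $\lambda$ is deep, or that $X$ has no exceptional factor. Then there is a continuous map $\Sigma(c)\to V_D/W_\lambda$, and $\Sigma(c)$ is a finite union of closed sets, each mapped homeomorphically onto $V_D/W_\lambda$.*
2. *Suppose that $\lambda$ is deep, or that $X$ has no exceptional or quaternionic factor. Then the parameters of all data in $c$ lie in $K\cdot\lambda$.*
3. *Under the hypothesis of (2), suppose that $G$ and all its Levi subgroups are connected. Then $c$ consists of all data with parameter in $K\cdot\lambda$, and $\Sigma(c)\cong V_D/W_\lambda$.*

**Corollary.** *Let $G$ be $\mathrm U(p,q)$, $\mathrm{GL}(n,\mathbb H)$, $\mathrm{SO}^*(2n)$ or a connected complex classical group. For every symmetric space $X$ of $G$,*
$$S_X^{\rm Haus}\cong\bigsqcup_{K\cdot\lambda} i\mathfrak a_{\mathfrak q}^*/W_\lambda ,$$
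*where the union runs over the $K$-orbits of parameters of discrete data.*

### 1.4. Linked data need not be conjugate

One might expect the theorem of [AHNS] to hold for all $X$, with characters of $Z_G(\mathfrak b)$ replacing characters of Cartan subgroups. This is false.

**Theorem C.** *For $X=\mathrm{SO}_0(5,3)/(\mathrm{SO}_0(1,1)\times\mathrm{SO}_0(4,2))$, there are two discrete data given by characters that are not $K$-conjugate, whose branches are distinct and share a half-line.*

Two questions remain open here. We give no closed formula for linkage when Levi subgroups are disconnected. We also do not know whether the factors excluded in Theorem B need to be excluded.

### 1.5. Earlier work

The closure relation in Theorem A parallels those for tempered duals and Cartan motion groups; see Afgoustidis and Aubert [AA] and their references. Our proof combines the $C^*$-algebraic argument of [AHNS, §2.5] with the reduction to real infinitesimal character, in the form proved in [BS].

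The proof of Theorem B(2) adapts the translation method by which Vogan [V2] proved irreducibility of relative discrete series. Related inequivalence results for discrete series are due to Bien [Bi]. Harris and Oshima [HO] relate Plancherel supports to coadjoint orbits asymptotically.

### Organization of the paper

Section 2 proves Theorem A. Section 3 proves Theorem B(1), and B(2) for deep parameters. Section 4 completes the proof of Theorem B. Section 5 proves Theorem C.

## 2. The Fell topology of the Plancherel support

### 2.1. Setup and notation

Identify $\mathfrak g$ with $\mathfrak g^*$ by a form invariant under $G$, $\sigma$ and $\theta$, positive on $\mathfrak p$ and negative on $\mathfrak k$. Fix a maximal abelian subspace $\mathfrak s\subset\mathfrak p\cap\mathfrak q$. Its roots form a root system whose Weyl group is represented in $K$ [Ro]. The root hyperplanes partition $i\mathfrak s^*$ into relatively open *facets*. Fix a closed chamber $C$; distinct points of $C$ are not $K$-conjugate.

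Choose representatives for the finitely many $(K\cap H)_0$-classes of $\theta$-stable Cartan subspaces, with $\mathfrak a_{\mathfrak q}\subset\mathfrak s$. Each $V_D$ is then an intersection of root hyperplanes, hence a union of facets. Put $\mathcal V=\bigsqcup_DV_D$. We use two known results.

**(P)** [AHNS, §2.5] The set $S_X$ consists of the irreducible constituents of the $\pi_{D,\nu}$. For $f\in C^*(G)$, the operators $\pi_{D,\nu}(f)$ are compact, are norm-continuous in $\nu$ in the compact picture, and vanish at infinity on $\mathcal V$. Compactness and continuity hold for the series induced from any irreducible unitary representation.

**(R)** [BS, Lemma 10.6 and Theorem 10.7] Each $\xi$ has real infinitesimal character. Let $M'A'N'$ be any parabolic subgroup, $\tau$ an irreducible unitary representation of $M'$ with real infinitesimal character, and $\nu\in i\mathfrak a'^*$ regular. Then $\operatorname{Ind}(\tau\otimes e^\nu\otimes1)$ is irreducible. Two such representations are equivalent exactly when the triples $(\mathfrak a',\tau,\nu)$ are $K$-conjugate.

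**2.1.1. Lemma.** *Let $(\Pi_z)$ be a family of unitary representations over a locally compact space $Z$, with the compactness, continuity and vanishing properties in (P). For $Y\subset Z$, the closure in $\widehat G$ of the set of constituents over $Y$ is the set of constituents over $\overline Y$.*

*Proof.* The closure is the spectrum of $C^*(G)/\bigcap_{y\in Y}\ker\Pi_y$. By continuity, this quotient embeds in the algebra of compact-operator fields on $\overline Y$ vanishing at infinity. So its spectrum contains the constituents over $\overline Y$.

Conversely, an irreducible representation of a $C^*$-subalgebra is contained in the restriction of an irreducible representation of the whole algebra [Di, 2.10.2]. Here these are the point evaluations. ∎

### 2.2. Strata and their closures

For a facet $F\subset C$, let $P_F$ be a parabolic subgroup with Levi factor $Z_G(F)=M_FA_F$.

Given a facet $E\subset V_D$, choose $w\in N_K(\mathfrak s)$ with $F:=wE\subset C$. Let $\tau_{D,E}$ be the representation of $M_F$ obtained from $w\xi\otimes1$ by unitary parabolic induction. It has finite length and real infinitesimal character. Unitary induction does not depend on the unipotent radical, so induction in stages gives
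$$\pi_{D,\nu}\cong\operatorname{Ind}_{P_F}^G(\tau_{D,E}\otimes e^{w\nu}\otimes1)\qquad(\nu\in\overline E).\tag{2.2.1}$$

A *stratum* is a pair $s=(F,\tau)$, where $\tau$ is an irreducible constituent of some such $\tau_{D,E}$. For $\nu\in\overline F$, put
$$\Pi(s,\nu)=\operatorname{Ind}_{P_F}^G(\tau\otimes e^\nu\otimes1).$$
Write $(F',\tau')\le(F,\tau)$ if $F'\subset\overline F$ and $\tau'$ occurs in the representation of $M_{F'}$ parabolically induced from $\tau\otimes1$.

**2.2.2. Theorem.** *The map $(s,\nu)\mapsto\Pi(s,\nu)$, for $s=(F,\tau)$ and $\nu\in F$, is a bijection onto $S_X$.*

*Let $S\subset S_X$, and put $S_s=\{\nu\in F:\Pi(s,\nu)\in S\}$. A point $\Pi(s',\nu')$ of $S_X$ lies in $\overline S$ if and only if $\nu'\in\overline{S_s}$ for some $s\ge s'$.*

*Proof.* Every $\nu\in F$ is regular for $P_F$. So $\Pi(s,\nu)$ is irreducible by (R), and these representations make up $S_X$ by (P) and (2.2.1).

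If $\Pi(s,\nu)\cong\Pi(s',\nu')$, then some $k\in K$ carries $(\tau,\nu)$ to $(\tau',\nu')$. Since $\nu,\nu'\in C$, we have $\nu=\nu'$ and $k\in M_F$. Hence $\tau\cong\tau'$.

Let $Z$ be the disjoint union of the sets $\overline F$, one for each stratum. Choose for each stratum a pair $(D,E)$ that produces it. This defines a map $Z\to\mathcal V$, which is proper because each $D$ produces finitely many strata. By (2.2.1), the family $\Pi$ vanishes at infinity on $Z$, so Lemma 2.1.1 applies.

Finally, let $\nu'\in F'\subset\overline F$. Induction in stages and (R) show that the constituents of $\Pi(s,\nu')$ are the $\Pi(s',\nu')$ with $s'=(F',\tau')\le s$. ∎

### 2.3. The Hausdorff quotient

Let $\sim$ be the equivalence relation on $\mathcal V$ generated by the condition that $\pi_{D,\nu}$ and $\pi_{D',\nu'}$ share a constituent.

**2.3.1. Theorem.**

(a) *The relation $\sim$ is generated by the following gluings. Suppose that $E\subset V_D$ and $E'\subset V_{D'}$ are conjugate to the same facet $F\subset C$, and that $\tau_{D,E}$ and $\tau_{D',E'}$ share a constituent. Then identify $\overline E$ with $\overline{E'}$ through $\overline F$.*

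(b) *Each linkage class $c$ is finite, and $\Sigma(c)=(\bigsqcup_{D\in c}V_D)/\!\sim$ is locally compact, Hausdorff and contractible.*

(c) *There is a canonical homeomorphism $S_X^{\rm Haus}\cong\mathcal V/\!\sim\;=\bigsqcup_c\Sigma(c)$.*

*Proof.* (a) Let $\nu\in E$ and $\nu'\in E'$. By Theorem 2.2.2, $\pi_{D,\nu}$ and $\pi_{D',\nu'}$ share a constituent exactly when $w\nu=w'\nu'$ and $\tau_{D,E},\tau_{D',E'}$ share one. By (2.2.1), there is then a common constituent at all corresponding points of $\overline E$ and $\overline{E'}$. This includes the origin, so only linked data are glued.

(b) All $\pi_{D,0}$ with $D\in c$ have the same infinitesimal character. Only finitely many irreducible representations have that infinitesimal character. Each occurs in finitely many $\pi_{D,0}$, by the vanishing at infinity in (P). Thus $c$ is finite.

By the proof of (a), the graph of $\sim$ over $c$ is a finite union of graphs of homeomorphisms between closed facets. The quotient map is therefore closed, with finite fibres. Hence $\Sigma(c)$ is locally compact and Hausdorff. The gluings commute with dilations, which contract $\Sigma(c)$ to the common image of the origins.

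(c) Send every constituent of $\pi_{D,\nu}$ to the class of $(D,\nu)$. By Lemma 2.1.1, this surjection $S_X\to\mathcal V/\!\sim$ is continuous.

Let $g:S_X\to T$ be continuous, with $T$ Hausdorff. Given $(D,\nu)$, choose regular $\nu_n\to\nu$ in $V_D$. The $\pi_{D,\nu_n}$ are irreducible by (R). Lemma 2.1.1, applied to every subsequence, shows that they converge to each constituent of $\pi_{D,\nu}$.

So $g$ is constant on these constituents, and defines a $\sim$-invariant map $\mathcal V\to T$. By Lemma 2.1.1 again, this map pulls closed sets back to closed sets. This is the required universal property. ∎

### 2.4. A $C^*$-algebraic corollary

**2.4.1. Corollary.** *The image $B$ of $C^*(G)$ on $L^2(X)$ has a finite chain of ideals $B=B_0\supset B_1\supset\cdots\supset0$ with*
$$B_k/B_{k+1}\cong\bigoplus_{s=(F,\tau),\ \dim F=k}C_0(F,\mathfrak K_s),$$
*where $\mathfrak K_s$ is the algebra of compact operators on the space of $\Pi(s,\cdot)$.*

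*Proof.* The strata of dimension less than $k$ form a closed set; let $B_k$ be the ideal vanishing on it. The family $\Pi$ embeds $B_k/B_{k+1}$ in the displayed sum. Point evaluations restrict to pairwise inequivalent irreducible representations. The embedding is therefore onto, by the Stone–Weierstrass theorem [Di, §11.1]. ∎

## 3. Chambers and coadjoint orbits

From now on $G$ is linear. Write $\mathbf G=\operatorname{Int}(\mathfrak g_{\mathbb C})$.

### 3.1. Parameters

Let $\lambda\in i\mathfrak t_{\mathfrak q}^*$ be regular for the roots of $\mathfrak t_{\mathfrak q}$ in $\mathfrak m_{\mathbb C}$. Let $\mathfrak u_M$ be the sum of the root spaces positive on $\lambda$. Call $(\mathfrak b,\lambda)$ *admissible* if $\lambda-\rho(\mathfrak u_M)$ exponentiates to $Z_{M_0}(\lambda)$.

In that case cohomological induction gives a unitary $M_0$-module, possibly zero,
$$A(\lambda)=\mathcal R^S(\mathbb C_{\lambda-\rho(\mathfrak u_M)}),\qquad S=\dim(\mathfrak u_M\cap\mathfrak k_{\mathbb C}).$$
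The parameter is in the fair range, so the other degrees vanish. Each $(K\cap M_0)$-type of $A(\lambda)$ has a highest weight of the form
$$\lambda+\rho(\mathfrak u_M\cap\mathfrak p_{\mathbb C})-\rho(\mathfrak u_M\cap\mathfrak k_{\mathbb C})+\kappa,\tag{3.1.1}$$
where $\kappa$ is a sum of weights of $\mathfrak u_M\cap\mathfrak p_{\mathbb C}$. For these facts see [KV].

Every discrete series representation of $M_0/(M\cap H)_0$ is some $A(\lambda)$ [OM, V2]. Thus, for $D=(\mathfrak b,\xi)$, the restriction $\xi|_{M_0}$ contains some nonzero $A(\lambda)$. We fix one such $\lambda$ and call it the parameter of $D$. The infinitesimal character of $\pi_{D,\nu}$ is $\lambda+\nu+\rho_L$.

Put
$$Y(\mathfrak b,\lambda)=\operatorname{Ind}_{M_0AN}^{G_0}(A(\lambda)\otimes1\otimes1).$$
We use the same terms and notation for $K$-conjugates of admissible pairs. Since $\pi_{D,0}\subset\operatorname{Ind}_{G_0}^GY(\mathfrak b,\lambda)$, we have:

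**(3.1.2)** If $\pi_{D,0}$ and $\pi_{D',0}$ share a constituent, then so do $Y(\mathfrak b,\lambda)$ and $Y(k\mathfrak b',k\lambda')$ for some $k\in K$.

### 3.2. Infinitesimal characters

Let $W(\mathfrak b)$ be the Weyl group of the roots of $\mathfrak b_{\mathbb C}$. Elements of $\mathfrak b_{\mathbb C}^*$ are $\mathbf G$-conjugate exactly when they are $W(\mathfrak b)$-conjugate. Real and imaginary parts will refer to the real form $i\mathfrak t_{\mathfrak q}^*\oplus\mathfrak a_{\mathfrak q}^*$, and to its analogue in a Cartan subalgebra. Thus $\lambda$ and $\rho_L$ are real and $\nu$ is imaginary.

**3.2.1. Lemma.** *Suppose that $\lambda$ is deep, or that $X$ has no exceptional factor. If $\pi_{D,\nu}$ and $\pi_{D',\nu'}$ have the same infinitesimal character, then $(\mathfrak b_{\mathbb C},\lambda,\nu)$ and $(\mathfrak b'_{\mathbb C},\lambda',\nu')$ are $\mathbf G$-conjugate.*

*Proof.* Complex Cartan subspaces are conjugate [KR], so we may identify $\mathfrak b'_{\mathbb C}$ with $\mathfrak b_{\mathbb C}$.

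Suppose there is no exceptional factor. By Helgason's theorem [He], every $W(\mathfrak b)$-invariant polynomial has the form $\Lambda\mapsto p(\Lambda+\rho_L)$, with $p$ invariant under the Weyl group of $\mathfrak g_{\mathbb C}$. So $\lambda+\nu$ and $\lambda'+\nu'$ are $W(\mathfrak b)$-conjugate.

Suppose instead that $\lambda$ is deep. Some $w$ in the Weyl group of $\mathfrak g_{\mathbb C}$ satisfies $w\nu=\nu'$ and $w(\lambda+\rho_L)=\lambda'+\rho_L$. Since $\rho_L\perp\mathfrak b$, we have $|\lambda|=|\lambda'|$. For every root $\alpha$ of $\mathfrak l_{\mathbb C}$,
$$|\langle w\lambda,\alpha\rangle|=|\langle\rho_L-w\rho_L,\alpha\rangle|\le2|\alpha||\rho_L|,$$
so $\langle w\lambda,\alpha\rangle=0$. Therefore
$$\langle w\lambda,\lambda'\rangle=\langle w\lambda,\;w\lambda+w\rho_L-\rho_L\rangle=|\lambda|^2,$$
and $w\lambda=\lambda'$. Again $\lambda+\nu$ and $\lambda'+\nu'$ are $W(\mathfrak b)$-conjugate. ∎

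*Proof of Theorem B(1).* Let $\Omega(\lambda)$ be the set of $\mathbf G$-orbits of elements $\lambda+\eta$ such that $\eta\in\mathfrak b_{\mathbb C}^*$ is imaginary and $\theta(\lambda+\eta)$ is conjugate to $\lambda-\eta$. Give it the topology defined by the invariant polynomials. Since $\theta$ permutes $\mathbf G$-orbits, $\Omega(\lambda)$ depends only on the $\mathbf G$-class of $(\mathfrak b_{\mathbb C},\lambda)$.

By Lemma 3.2.1, this class is constant on $c$; note that conjugates of a deep parameter are deep. By the same lemma, $(D',\nu')\mapsto\mathbf G\cdot(\lambda'+\nu')$ descends to a continuous map $\Sigma(c)\to\Omega(\lambda)$.

It remains to show that each closed $W_\lambda$-chamber $C_\lambda\subset V_D$ maps homeomorphically onto $\Omega(\lambda)$. The same argument then applies to every datum in $c$.

Let $\Delta^\lambda$ be the set of roots of $\mathfrak b_{\mathbb C}$ orthogonal to $\lambda$. Its Weyl group is the stabilizer of $\lambda$ in $W(\mathfrak b)$. Since $\lambda$ is regular for $\mathfrak m$, no root in $\Delta^\lambda$ vanishes on $\mathfrak a_{\mathfrak q}$. Hence $C_\lambda$ determines a positive system of $\Delta^\lambda$ that is stable under $-\theta$.

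An orbit $\mathbf G\cdot(\lambda+\eta)$ has exactly one representative with $\eta/i$ dominant for this system. For that representative $-\theta\eta/i$ is dominant too. So the orbit lies in $\Omega(\lambda)$ exactly when $-\theta\eta=\eta$, that is, when $\eta\in C_\lambda$. Thus $C_\lambda\to\Omega(\lambda)$ is a continuous bijection. It is proper, hence a homeomorphism. ∎

### 3.3. Lowest $K$-types

Fix a Cartan subalgebra of $\mathfrak k$ and a positive system, with half-sum $\rho_c$. Write $\lambda^+$ for the dominant $K_0$-conjugate of $\lambda$.

**3.3.1. Proposition.** *If $Y(\mathfrak b,\lambda)$ and $Y(\mathfrak b',\lambda')$ share a constituent, then*
$$|\lambda^+-\lambda'^+|\le2|\rho_L|.$$
*If moreover $\lambda$ is deep and $\mathbf G$-conjugate to $\lambda'$, then $\lambda^+=\lambda'^+$.*

*Proof.* For a subspace $\mathfrak e\subset\mathfrak g$ whose complexification is stable under $\operatorname{ad}\lambda$, let $r(\mathfrak e)$ be half the sum of the positive eigenvalues of $\operatorname{ad}\lambda$ on $\mathfrak e_{\mathbb C}$. As $(K\cap M_0)$-modules,
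$$\mathfrak k\cong(\mathfrak m\cap\mathfrak k)\oplus\mathfrak n,\qquad\mathfrak p\cong(\mathfrak m\cap\mathfrak p)\oplus\mathfrak a\oplus\mathfrak n.$$
Hence $r(\mathfrak m\cap\mathfrak p)-r(\mathfrak m\cap\mathfrak k)=r(\mathfrak p)-r(\mathfrak k)$.

By (3.1.1) and Frobenius reciprocity, $\lambda$ has an eigenvalue at least $|\lambda|^2+r(\mathfrak p)-r(\mathfrak k)$ on each $K_0$-type of $Y(\mathfrak b,\lambda)$. If that type has highest weight $\mu$, then
$$\langle\mu+2\rho_c,\lambda^+\rangle\ge|\lambda|^2+r(\mathfrak g).\tag{3.3.2}$$

Now let $\mu$ be the highest weight of a lowest $K_0$-type of the common constituent $\pi$. Vogan [V1, Proposition 5.3.3 and §5.4] attaches to $\mu$ a weight
$$\lambda_a=\mu+2\rho_c-\sum_{\alpha>0}c_\alpha\alpha,\qquad0\le c_\alpha\le\tfrac12,$$
where the sum runs over a positive system of $\mathfrak g_{\mathbb C}$. He shows that $\lambda_a$ is the compact part of a representative of the infinitesimal character of $\pi$, on some $\theta$-stable Cartan subalgebra.

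That infinitesimal character is real, so $|\lambda_a|^2\le|\lambda|^2+|\rho_L|^2$. By (3.3.2), $\langle\lambda_a,\lambda^+\rangle\ge|\lambda|^2$. Together these give $|\lambda_a-\lambda^+|\le|\rho_L|$. The same bound holds for $\lambda'^+$, which proves the first assertion.

If $\lambda$ is deep, every root positive on $\lambda^+$ is then positive on $\lambda'^+$. The two weights lie in a common closed Weyl chamber of $\mathfrak g_{\mathbb C}$, so they are equal if they are conjugate. ∎

Together with (3.1.2) and Lemma 3.2.1, this proves Theorem B(2) for deep parameters.

## 4. Translation to deep parameters

In §§4.1–4.2, $G$ is connected and semisimple, and $U=U(\mathfrak g_{\mathbb C})$.

### 4.1. Generalized Verma modules

For a parabolic subalgebra $\mathfrak r=\mathfrak l_{\mathbb C}\oplus\mathfrak u$, put
$$\mathcal M_{\mathfrak r}(\lambda)=U\otimes_{U(\mathfrak r)}\mathbb C_{\lambda-\rho(\mathfrak u)}.$$
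Its annihilator $I(\lambda)$ does not depend on $\mathfrak r$ [Ja, 15.27]. It therefore depends only on the $\mathbf G$-class of $(\mathfrak l_{\mathbb C},\lambda)$.

We use the following inequality repeatedly. If $\kappa\ne0$ is a real weight, dominant for $\mathfrak l$, with $\langle\kappa,\lambda\rangle\ge0$, then
$$|\lambda+\kappa+\rho_L|>|\lambda+\rho_L|.\tag{4.1.1}$$

Fix $\mathfrak r$ so that $\mathfrak u$ comes from a positive system of roots of $\mathfrak b_{\mathbb C}$ that are nonpositive on $\lambda$. By (4.1.1) and the Casimir operator, $\mathcal M_{\mathfrak r}(\lambda)$ is irreducible. The variety $\mathcal N_X=\mathbf G\cdot\mathfrak u$ depends only on $(\mathfrak g_{\mathbb C},\mathfrak h_{\mathbb C})$.

**4.1.2. Lemma.** *The ideal $I(\lambda)$ annihilates $Y(\mathfrak b,\lambda)$.*

*Proof.* Put $\mathfrak r_1=\mathfrak l_{\mathbb C}\oplus\mathfrak u_M\oplus\mathfrak n_{\mathbb C}$. By induction in stages, $Y(\mathfrak b,\lambda)$ is obtained by applying a derived Zuckerman functor to a submodule of the dual of $\mathcal M_{\mathfrak r_1}(-\lambda)$ [KV, Chapter XI; HO, §2]. These functors do not decrease annihilators [Wa, §6.3]. So the transpose of $I(-\lambda)$ annihilates $Y(\mathfrak b,\lambda)$.

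Let $\bar{\mathfrak r}$ be opposite to $\mathfrak r$. The irreducible modules $\mathcal M_{\bar{\mathfrak r}}(-\lambda)$ and $\mathcal M_{\mathfrak r}(\lambda)$ have a nondegenerate invariant pairing. Hence that transpose is $I(\lambda)$. ∎

The next lemma is a case of a theorem of Borho and Brylinski [BB].

**4.1.3. Lemma.** *If $\mathcal N_X$ is normal, every $\operatorname{ad}\mathfrak g$-finite endomorphism of $\mathcal M=\mathcal M_{\mathfrak r}(\lambda)$ comes from $U$.*

*Proof.* Let $\Phi$ be irreducible and finite-dimensional. The module $\mathcal M\otimes\Phi$ is filtered by generalized Verma modules indexed by the $\mathfrak l$-constituents of $\Phi$. Only those indexed by trivial constituents map nontrivially to the irreducible module $\mathcal M$. So $\Phi$ occurs in $\operatorname{End}\mathcal M$ at most $\dim\Phi^{\mathfrak l}$ times.

On the other hand, $\operatorname{gr}(U/I(\lambda))$ surjects onto $\mathbb C[\mathcal N_X]$, since $\mathcal M$ has associated variety $\mathfrak u$. The algebra $\mathfrak r$ is the Jacobson–Morozov parabolic of an even nilpotent, conjugate to a principal nilpotent of $\mathfrak q_{\mathbb C}$ [KR]. The moment map from the cotangent bundle of the corresponding flag variety onto $\mathcal N_X$ is therefore birational.

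By normality, the two varieties have the same regular functions. In that ring $\Phi$ occurs $\dim\Phi^{\mathfrak l}$ times [BK]. So $U/I(\lambda)$ attains the upper bound for every $\Phi$. ∎

### 4.2. Common constituents persist under translation

Admissibility makes $\lambda$ a rational combination of roots. So there are arbitrarily large integers $t$ with $(t-1)\lambda$ in the root lattice. For these $t$, the pair $(\mathfrak b,t\lambda)$ is admissible.

**4.2.1. Proposition.** *Suppose $\mathcal N_X$ is normal. Let $(\mathfrak b,\lambda)$ and $(\mathfrak b',\lambda')$ be admissible pairs with $\mathbf G$-conjugate complexifications. If $Y(\mathfrak b,\lambda)$ and $Y(\mathfrak b',\lambda')$ share a constituent, then so do $Y(\mathfrak b,t\lambda)$ and $Y(\mathfrak b',t\lambda')$ for all such $t$. Consequently $\lambda'\in K\cdot\lambda$.*

*Proof.* Let $\Phi$ be the irreducible finite-dimensional module of extremal weight $-(t-1)\lambda$. Let $\psi$ be the exact functor that tensors with $\Phi$ and projects to generalized infinitesimal character $\lambda+\rho_L$.

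Each $\mathfrak l$-highest weight of $\Phi$ has the form $-(t-1)\lambda+\kappa$, with $\kappa$ dominant for $\mathfrak l$ and $\langle\kappa,\lambda\rangle\ge0$. The value $\kappa=0$ occurs once.

Tensoring commutes with real and cohomological induction. So in the Grothendieck group, $Y(\mathfrak b,t\lambda)\otimes\Phi$ is a sum of Euler characteristics of induced modules, indexed by these $\kappa$. The term indexed by $\kappa$ has infinitesimal character $\lambda+\kappa+\rho_L$. By (4.1.1), only $\kappa=0$ survives the projection. The same argument applies to $(\mathfrak b',\lambda')$ and to $\mathcal M_{\mathfrak r}(t\lambda)$, giving
$$[\psi Y(\mathfrak b,t\lambda)]=[Y(\mathfrak b,\lambda)],\qquad[\psi Y(\mathfrak b',t\lambda')]=[Y(\mathfrak b',\lambda')],\qquad\psi\mathcal M_{\mathfrak r}(t\lambda)\cong\mathcal M_{\mathfrak r}(\lambda).$$

Put $Q=(U/I(t\lambda))\otimes\operatorname{End}\Phi$, and map $U$ to $Q$ diagonally. The algebra $Q$ acts faithfully on $\mathcal M_{\mathfrak r}(t\lambda)\otimes\Phi$, so the centre of $U$ has finite-dimensional image in $Q$. Let $e$ be the idempotent of that image belonging to $\lambda+\rho_L$. For every $U/I(t\lambda)$-module $Z$, the space $\psi Z=e(Z\otimes\Phi)$ is an $eQe$-module.

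The functor $Z\mapsto Z\otimes\Phi$ is a Morita equivalence. Multiplication by $e$ sends a simple $Q$-module to a simple $eQe$-module or to zero, and a nonzero image determines the simple module. Thus, if $Z$ is simple and $\psi Z\neq0$, then $\psi Z$ is simple over $eQe$ and determines $Z$.

Now $eQe$ acts faithfully on $\mathcal M_{\mathfrak r}(\lambda)$, by $\operatorname{ad}\mathfrak g$-finite endomorphisms. By Lemma 4.1.3, $U\to eQe$ is onto. The preceding conclusion therefore holds with $U$ in place of $eQe$.

By Lemma 4.1.2, $I(t\lambda)$ annihilates both $Y(\mathfrak b,t\lambda)$ and $Y(\mathfrak b',t\lambda')$. A common constituent of $Y(\mathfrak b,\lambda)$ and $Y(\mathfrak b',\lambda')$ is thus of the form $\psi Z\cong\psi Z'$, for constituents $Z,Z'$ of the translated modules. Hence $Z\cong Z'$.

For large $t$ the weight $t\lambda$ is deep, and Proposition 3.3.1 gives $\lambda'\in K\cdot\lambda$. ∎

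### 4.3. Completion of the proof of Theorem B

*Proof of (2).* Suppose $X$ has no exceptional or quaternionic factor. By (3.1.2) and Lemma 3.2.1, it suffices to consider two admissible pairs with $\mathbf G$-conjugate complexifications whose modules $Y$ share a constituent. We must show that $\lambda'\in K_0\cdot\lambda$.

Pull back to the product of the connected centre and the analytic subgroups of the minimal $\sigma$-stable semisimple ideals. Each $Y$ embeds in the tensor product of the corresponding modules for the factors. So we may treat one factor at a time. There is nothing to prove on the centre, or where $\sigma$ is trivial.

In three cases $\mathbf G$-conjugacy already suffices.

- If $\mathfrak g$ is complex, then $\mathbf G$-conjugate elements of $i\mathfrak k^*$ are $K_0$-conjugate.
- In type FII, $\mathfrak k$ is semisimple and $(\mathfrak k,\mathfrak k\cap\mathfrak h)$ has rank at most one. Elements of $\mathfrak k\cap\mathfrak q$ of equal length are therefore conjugate. The element $k$ in (3.1.2) has no effect, because $\operatorname{Aut}\mathfrak g$ is connected.
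- For $(\mathfrak{sp}(n,\mathbb R),\mathfrak{sp}(p,\mathbb R)\oplus\mathfrak{sp}(n-p,\mathbb R))$, both parameters lie in $i\mathfrak u(n)$ and have spectrum on $\mathbb C^n$ symmetric about zero. That spectrum is determined by the spectrum on $\mathbb C^{2n}$.

In every remaining case $\mathcal N_X$ is normal, so Proposition 4.2.1 applies. To see this, recall that the simple roots of $\mathfrak l_{\mathbb C}$ are the black nodes of the Satake diagram of $(\mathfrak g_{\mathbb C},\mathfrak h_{\mathbb C})$.

- If $\mathfrak l$ is abelian, or the type is AII, DIII, EVI, or CII with equal blocks, these roots are short and pairwise orthogonal. Normality is then Broer's theorem [Br].
- In type AIII, all nilpotent orbit closures are normal [KP1].
- In type BDI with $\mathfrak l$ nonabelian, the dense orbit in $\mathcal N_X$ has Jordan type $[2r+1,1^m]$. By [KP2], only a minimal degeneration of type (e) can obstruct normality. Such a degeneration requires a repeated part larger than $1$, so there is none. ∎

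*Proof of (3).* Now $K$ and $M$ are connected, and $\xi=A(\lambda)$. Let $D'$ have parameter $\lambda'\in K\cdot\lambda$. Elements of $\mathfrak k\cap\mathfrak q$ conjugate under $K$ are conjugate under $(K\cap H)_0$. After conjugating $D'$, we may assume $\lambda'=\lambda$.

The centralizer of $\mathfrak a_{\mathfrak q}$ in $\mathfrak g^\lambda\cap\mathfrak q$ is $\mathfrak b$, and likewise for $D'$. So $\mathfrak a_{\mathfrak q}$ and $\mathfrak a'_{\mathfrak q}$ are maximal abelian in $\mathfrak g^\lambda\cap\mathfrak p\cap\mathfrak q$. A further conjugation fixing $\lambda$ makes them equal, and then $D'=D$. Thus the original data are linked and have the same branch.

By (2), $c$ contains no other data, so $\Sigma(c)$ is the image of $V_D$. The group $W_\lambda$ is represented in $Z_K(\lambda)$, so it preserves $M$ and $A(\lambda)$. Hence $\pi_{D,w\nu}\cong\pi_{D,\nu}$ for $w\in W_\lambda$. So $\Sigma(c)$ is the image of a single chamber, and (1) completes the proof. ∎

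## 5. Example: $X=\mathrm{SO}_0(5,3)/(\mathrm{SO}_0(1,1)\times\mathrm{SO}_0(4,2))$

We prove Theorem C. Write $\mathbb R^{5,3}=\mathbb R^{1,1}\oplus\mathbb R^{4,2}$. Choose orthogonal unit vectors $u_1,u_2\in\mathbb R^{1,1}$ and $v_1,v_2\in\mathbb R^{4,2}$, with $u_1,v_2$ positive and $u_2,v_1$ negative.

The hyperbolic rotations of the planes $\langle u_i,v_i\rangle$ span a Cartan subspace $\mathfrak b=\mathfrak a_{\mathfrak q}=\mathfrak s$, with $\mathfrak l=\mathfrak b\oplus\mathfrak{so}(3,1)$. Let $\omega$ denote the nontrivial character of $\mathrm{SO}(p,q)/\mathrm{SO}_0(p,q)$. Then
$$M=\{(s_1,s_2,g)\in\{\pm1\}^2\times\mathrm{SO}(3,1):s_1s_2=\omega(g)\}.$$
An element of $M$ acts on $\mathbb R^{1,1}$ by $\operatorname{diag}(s_1,s_2)$, so $M\cap H=M_0$. All four characters of $M/M_0$ therefore give discrete data.

Take $D=(\mathfrak b,1)$ and $D'=(\mathfrak b,s_1)$. They are not $K$-conjugate, since only one of the characters is trivial. On two-dimensional facets, (R) shows that $\sim$ is $K$-conjugacy. Their branches are thus distinct.

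Let $E$ be the facet $\{i(\nu_1,0):\nu_1>0\}$, and choose $C$ to contain it. Then
$$M_E=\{(s_1,g)\in\{\pm1\}\times\mathrm{SO}(4,2):s_1=\omega(g)\}\cong\mathrm{SO}(4,2).$$
The representation $\tau=\tau_{D,E}$ acts on even functions, homogeneous of degree $-2$, on the punctured cone
$$x_1^2+x_2^2+x_3^2+x_4^2=x_5^2+x_6^2 .$$
Since the character $s_1$ is the restriction of $\omega$, we have $\tau_{D',E}=\tau\otimes\omega$.

Decompose $\mathfrak{so}(4,2)_{\mathbb C}$ into its weight spaces of weights $-1,0,1$ for $\mathrm{SO}(2)$, with $x_5+ix_6$ of weight $1$. The function $(x_5+ix_6)^{-2}$ belongs to $\tau$. It is $\mathrm{SO}(4)$-invariant, has weight $-2$, and is killed by the weight-one subalgebra. It therefore generates a module whose weights are all at most $-2$.

Let $\pi_-$ be an irreducible $\mathrm{SO}_0(4,2)$-summand of this module. The element $\operatorname{diag}(-1,1,1,1,-1,1)$ reverses weights, so it carries $\pi_-$ to an inequivalent summand. Hence $\tau$ contains the irreducible representation
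$$\operatorname{Ind}_{\mathrm{SO}_0(4,2)}^{\mathrm{SO}(4,2)}\pi_- .$$
This representation is unchanged by twisting with $\omega$, so it also occurs in $\tau\otimes\omega$. By Theorem 2.3.1(a), the two branches are glued along the half-line $\overline E$. ∎

In this example $\mathfrak a=\mathfrak a_{\mathfrak q}$. For a well-tempered space, that equality forces the component to have a single branch [AHNS, §5.4].

## References

[AA] A. Afgoustidis, A.-M. Aubert, *Continuity of the Mackey–Higson bijection*, arXiv:1901.00144.

[AHNS] A. Afgoustidis, P. Hochs, S. Nishikawa, Y. Song, *Well-tempered symmetric spaces*, arXiv:2609.32916.

[BS] E. P. van den Ban, H. Schlichtkrull, *The Plancherel decomposition for a reductive symmetric space II*, Invent. Math. 161 (2005).

[Bi] F. Bien, *D-modules and Spherical Representations*, Princeton, 1990.

[BB] W. Borho, J.-L. Brylinski, *Differential operators on homogeneous spaces I*, Invent. Math. 69 (1982).

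[BK] W. Borho, H. Kraft, *Über Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen*, Comment. Math. Helv. 54 (1979).

[Br] A. Broer, *Normality of some nilpotent varieties and cohomology of line bundles on the cotangent bundle of the flag variety*, Progr. Math. 123 (1994).

[De] P. Delorme, *Formule de Plancherel pour les espaces symétriques réductifs*, Ann. of Math. 147 (1998).

[Di] J. Dixmier, *C\*-algebras*, North-Holland, 1977.

[HO] B. Harris, Y. Oshima, *On the asymptotic support of Plancherel measures for homogeneous spaces*, arXiv:2201.11293.

[He] S. Helgason, *Some results on invariant differential operators on symmetric spaces*, Amer. J. Math. 114 (1992).

[Ja] J. C. Jantzen, *Einhüllende Algebren halbeinfacher Lie-Algebren*, Springer, 1983.

[KV] A. W. Knapp, D. A. Vogan, *Cohomological Induction and Unitary Representations*, Princeton, 1995.

[KR] B. Kostant, S. Rallis, *Orbits and representations associated with symmetric spaces*, Amer. J. Math. 93 (1971).

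[KP1] H. Kraft, C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. 53 (1979).

[KP2] H. Kraft, C. Procesi, *On the geometry of conjugacy classes in classical groups*, Comment. Math. Helv. 57 (1982).

[OM] T. Oshima, T. Matsuki, *A description of discrete series for semisimple symmetric spaces*, Adv. Stud. Pure Math. 4 (1984).

[Ro] W. Rossmann, *The structure of semisimple symmetric spaces*, Canad. J. Math. 31 (1979).

[V1] D. A. Vogan, *Representations of Real Reductive Lie Groups*, Birkhäuser, 1981.

[V2] D. A. Vogan, *Irreducibility of discrete series representations for semisimple symmetric spaces*, Adv. Stud. Pure Math. 14 (1988).

[Wa] N. R. Wallach, *Real Reductive Groups I*, Academic Press, 1988.
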